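\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{apro}{Proposition}
\renewcommand{\theapro}{A\arabic{apro}}
\newtheorem{alem}[apro]{Lemma}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\vp}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Completely bounded maps into $(C,R)_\theta$:\\ a proof by $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pisier's theorem that a complete contraction $u$ from a $C^*$-algebra $A$ into the interpolation space $(C,R)_\theta$ is dominated by a geometric mean of two states. We obtain
\[
\forall a\in A\qquad \|ua\|^2\le c(\theta)\, f(a^*a)^{1-\theta}g(aa^*)^{\theta},
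\qquad c(\theta)=\theta^{-\theta}(1-\theta)^{-(1-\theta)},
\]
where the original statement has $c(\theta)^2$. The proof consists in evaluating $u$ on one explicit $2\times2$ block matrix, built from $a$ and from a matrix at which $u$ almost attains its completely bounded norm. It uses no earlier Grothendieck inequality, no von Neumann algebra, no embezzlement and no separation argument. We include the converse and, in an appendix, an elementary proof of the variant for exact operator spaces.
\end{abstract}

\section*{Introduction}

The space $\ell_2$ sits inside $B(\ell_2)$ as the first column $C$ and as the first row $R$, and these two copies are different operator spaces. Complex interpolation joins them by a scale $R[\theta]=(C,R)_\theta$, $0<\theta<1$, with matrix norms
\[
M_n(R[\theta])=(M_n(C),M_n(R))_\theta .
\]
The middle of the scale is the operator Hilbert space $OH$ of \cite{P1}. The main theorem of Pisier's paper \cite{P2}, Theorem 1 there, says that for every complete contraction $u$ from a $C^*$-algebra $A$ into $R[\theta]$ one can find states $f,g$ with
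\begin{equation}\label{old}
\forall a\in A\qquad
\|ua\|\le c(\theta)\,f(a^*a)^{\frac{1-\theta}2}g(aa^*)^{\frac\theta2},
\end{equation}
where $c(\theta)=\theta^{-\theta}(1-\theta)^{-(1-\theta)}\in(1,2]$. This is the little Grothendieck theorem of operator space theory.

The case of $OH$ goes back to Pisier and Shlyakhtenko \cite{PS}. The proof of \eqref{old} in \cite{P2} uses generalized circular systems, the QWEP property of the algebras that they generate, and an interpolation identity for algebras with the weak expectation property. Xu \cite{X} used the same circular systems to treat non-commutative $L_p$-spaces. Later, Haagerup and Musat \cite{HM1} proved the Effros--Ruan conjecture on bilinear forms by means of Powers factors, and deduced the case $\theta=1/2$ with $\sqrt2$ in place of $2$. The most elementary approach known to us is that of Regev and Vidick \cite{RV}, who replaced the Powers factors by embezzlement states and a family of ``line matrices''. Both \cite{HM1} and \cite{RV} are reductions to the non-commutative Grothendieck inequality \cite{H}. The second produces an inequality for finite sequences, from which states are then extracted by a separation argument.

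The purpose of this note is to show that no reduction is needed for \eqref{old}. The states can be read off from a matrix $x$ at which $u$ is almost extremal, and the inequality is the second order condition for a maximum. This works for all $\theta$ and lowers the constant to $c(\theta)^{1/2}$, which at $\theta=1/2$ is the constant of \cite{HM1}.

The idea of obtaining states from a second order expansion at a norming element is taken from Haagerup's proof of the little Grothendieck inequality for bounded maps \cite[Appendix]{H}; see also \cite{BF}. The unitary that we use is the dilation of Halmos \cite{Ha}. The step that we have not found in the literature is Lemma \ref{key}, in which this unitary links two differently amplified copies of $x$.

The variant of \eqref{old} for exact operator spaces, stated in a remark in \cite{P2}, is proved in the appendix by a separate argument. We do not discuss the embedding results of \cite{P2}. For general facts on operator spaces, see \cite{P3}.

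\section*{Main Results}

Fix $0<\theta<1$. By a \emph{weight} we mean a finite family of strictly positive numbers with sum $1$. Let $E$ be a subspace of a $C^*$-algebra $A$ and let $u\colon E\to\ell_2$ be linear. Given weights $s,t$ on $\{1,\dots,n\}$, the first for the rows and the second for the columns, we put for $x,y\in M_n(E)$
\[
\langle x,y\rangle_{s,t}=\sum_{i,j}s_i^{\theta}\,t_j^{1-\theta}\,\langle ux_{ij},uy_{ij}\rangle,
\qquad |x|_{s,t}=\langle x,x\rangle_{s,t}^{1/2}.
\]
Inner products are linear in the first variable. Let $K(u)$ be the supremum of $|x|_{s,t}$ over all $n,s,t$ and all $x\in M_n(E)$ with $\|x\|\le1$. The only thing that we need to know about $R[\theta]$ is that
\begin{equation}\label{K}
\|u\|\le K(u)\le\|u\colon E\to R[\theta]\|_{cb}.
\end{equation}
The first inequality is the case $n=1$. For the second, note that a matrix $\xi$ with entries in $\ell_2$ satisfies $\sum_i\|\xi_{ij}\|^2\le\|\xi\|_{M_n(C)}^2$ for each $j$, and $\sum_j\|\xi_{ij}\|^2\le\|\xi\|^2_{M_n(R)}$ for each $i$. So the map $\xi\mapsto(s_i^{z/2}t_j^{(1-z)/2}\xi_{ij})$, with values in $\ell_2^{n^2}(\ell_2)$, is contractive on $M_n(C)$ when $\operatorname{Re}z=0$ and on $M_n(R)$ when $\operatorname{Re}z=1$. By the three lines lemma it is contractive on $M_n(R[\theta])$ when $z=\theta$, which gives \eqref{K}.

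\begin{thm}\label{main}
Let $u\colon A\to R[\theta]$ be a completely bounded map on a $C^*$-algebra. There are states $f,g$ on $A$ such that
\[
\forall a\in A\qquad
\|ua\|\le c(\theta)^{1/2}\,\|u\|_{cb}\,f(a^*a)^{\frac{1-\theta}2}g(aa^*)^{\frac\theta2}.
\]
\end{thm}

Let $\widetilde A$ be $A$ if $A$ has a unit, and its unitization otherwise. We identify $b\in\widetilde A$ with the matrix $\operatorname{diag}(b,\dots,b)$ of any size, so that $bx=(bx_{ij})$ and $xb=(x_{ij}b)$.

\begin{lem}\label{key}
Let $u\colon A\to\ell_2$ satisfy $K(u)\le1$. Let $x\in M_n(A)$ and $a\in A$ be contractions, and put $p=(1-aa^*)^{1/2}$ and $q=(1-a^*a)^{1/2}$ in $\widetilde A$. Then for all weights $s,t$ and all $0<r<1$,
\begin{equation}\label{keyineq}
r\,|px|_{s,t}^2+(1-r)\,|xq|_{s,t}^2+r^\theta(1-r)^{1-\theta}\|ua\|^2\le1 .
\end{equation}
\end{lem}

\begin{proof}
Amplify $x$ in two ways to a contraction in $M_{n^2}(A)$:
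\[
x'_{(i,k),(j,l)}=x_{ij}\,\delta_{kl},\qquad x''_{(i,k),(j,l)}=\delta_{ij}\,x_{kl}.
\]
Consider
\[
X=\begin{pmatrix}1&0\\0&x''\end{pmatrix}
\begin{pmatrix}p&a\\-a^*&q\end{pmatrix}
\begin{pmatrix}x'&0\\0&1\end{pmatrix}
=\begin{pmatrix}px'&a\\-x''a^*x'&x''q\end{pmatrix}.
\]
The middle factor is unitary because $pa=aq$. Thus $\|X\|\le1$, and the entries of $X$ lie in $A$. Writing $(s\otimes t)_{(i,k)}=s_it_k$, give the rows and the columns of $X$ the respective weights
\[
S=\big(r\,s\otimes t,\ (1-r)\,s\otimes s\big),\qquad
T=\big(r\,t\otimes t,\ (1-r)\,s\otimes t\big).
\]
The blocks $px'$, $x''q$ and $a$ contribute to $|X|^2_{S,T}$ the amounts
\begin{align*}
r\sum_{i,j,k}(s_it_k)^\theta(t_jt_k)^{1-\theta}\|u(px_{ij})\|^2&=r\,|px|^2_{s,t},\\
(1-r)\sum_{i,k,l}(s_is_k)^\theta(s_it_l)^{1-\theta}\|u(x_{kl}q)\|^2&=(1-r)\,|xq|^2_{s,t},\\
r^\theta(1-r)^{1-\theta}\sum_{i,k}s_it_k\,\|ua\|^2&=r^\theta(1-r)^{1-\theta}\|ua\|^2.
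\end{align*}
The contribution of the fourth block is non-negative, and $|X|_{S,T}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose $u\ne0$. By \eqref{K} it is enough to prove the inequality with $K(u)$ in place of $\|u\|_{cb}$, and we normalize so that $K(u)=1$. Choose contractive matrices $x_m$ over $A$, each with its own size and weights, such that $|x_m|\to1$; we omit the weights from the notation. Define
\[
f_m(b)=\langle x_mb,x_m\rangle,\qquad g_m(b)=\langle bx_m,x_m\rangle\qquad(b\in\widetilde A).
\]
By Cauchy--Schwarz,
\begin{equation}\label{CS}
|f_m(b)|\le|x_mb|\le\|b\|,\qquad |g_m(b)|\le|bx_m|\le\|b\|.
\end{equation}
Let $(f,g)$ be a weak$^*$ cluster point of $(f_m,g_m)$. Then $f$ and $g$ have norm at most $1$ and $f(1)=g(1)=1$, so they are states on $\widetilde A$. By \eqref{keyineq} and \eqref{CS}, every contraction $a\in A$ satisfies
\[
r\,g\big((1-aa^*)^{1/2}\big)^2+(1-r)\,f\big((1-a^*a)^{1/2}\big)^2+r^\theta(1-r)^{1-\theta}\|ua\|^2\le1 .
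\]
Now take any $a\in A$ and apply this to $\vp a$ with $\vp\to0$. We have
\[
g\big((1-\vp^2aa^*)^{1/2}\big)^2=1-\vp^2g(aa^*)+O(\vp^4),
\]
and likewise for $f$. The constant terms cancel, and the terms in $\vp^2$ give
\[
r^\theta(1-r)^{1-\theta}\|ua\|^2\le(1-r)f(a^*a)+r\,g(aa^*).
\]
Putting $r=\beta/(\alpha+\beta)$, we get
\begin{equation}\label{ab}
\forall\alpha,\beta>0\qquad
\alpha^{1-\theta}\beta^\theta\|ua\|^2\le\alpha f(a^*a)+\beta g(aa^*).
\end{equation}
For $\alpha=(1-\theta)/(f(a^*a)+\delta)$ and $\beta=\theta/(g(aa^*)+\delta)$, the right side is at most $1$. Letting $\delta\downarrow0$ we conclude that
\[
\|ua\|^2\le c(\theta)f(a^*a)^{1-\theta}g(aa^*)^\theta .
\]
If $A$ has no unit, the restrictions of $f,g$ to $A$ are non-zero since $u\ne0$, and normalizing them to states can only increase the right side.
\end{proof}

\begin{rk}
The weights in Lemma \ref{key} are chosen for the following reason. We have no control on the size or the weights of $x_m$, and the scalar matrix $a$ has $|a|^2_{s,t}=\sum_i s_i^\theta t_i^{1-\theta}\|ua\|^2$, which may be very small when $s\ne t$. Amplifying $x$ by an identity matrix that carries the same weight on its rows and columns does not change $|x|$. If we use $t$ for the first copy and $s$ for the second, then the rows of the first and the columns of the second both carry $s\otimes t$. The corner where they meet therefore sees all of $\|ua\|^2$, whatever $n,s,t$ are.
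\end{rk}

\begin{rk}
The constant $c(\theta)^{1/2}$ is at most $\sqrt2$ and tends to $1$ at both ends of the scale. We do not claim that it is optimal. For $\theta=1/2$ the best constant is known to exceed $1$, see \cite[\S7]{HM2}.
\end{rk}

To complete the characterization we recall the converse, which is \cite[Proposition 3]{P2}. The proof is Pisier's, put in our notation. Here, and only here, we use the formula
\begin{equation}\label{norm}
\|\xi\|^2_{M_n(R[\theta])}=\sup\sum_{i,j}s_i^\theta t_j^{1-\theta}\|(v\xi w)_{ij}\|^2,
\end{equation}
where $s,t$ run over weights and $v,w$ over the unitaries of $M_n$. This is \cite[(8.5)]{P1}, with the two positive matrices appearing there written in diagonal form.

\begin{pro}\label{conv}
Let $E\subset A$ be any subspace and let $u\colon E\to\ell_2$ be linear. Suppose that $\|ua\|\le D f(a^*a)^{(1-\theta)/2}g(aa^*)^{\theta/2}$ on $E$, for a constant $D$ and states $f,g$ on $A$. Then $\|u\colon E\to R[\theta]\|_{cb}\le D$.
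\end{pro}

\begin{proof}
For $x\in M_n(E)$, H\"older's inequality gives
\begin{align*}
|x|_{s,t}^2&\le D^2\sum_{i,j}\big(t_jf(x_{ij}^*x_{ij})\big)^{1-\theta}\big(s_ig(x_{ij}x_{ij}^*)\big)^\theta\\
&\le D^2\Big(\sum_jt_jf\big((x^*x)_{jj}\big)\Big)^{1-\theta}\Big(\sum_is_ig\big((xx^*)_{ii}\big)\Big)^{\theta}\le D^2\|x\|^2 .
\end{align*}
Apply this to $vxw$ and use \eqref{norm}.
\end{proof}

\bigskip\bigskip
\centerline{\bf Appendix}
\bigskip

The matrix $X$ above involves products, so it is not available in a subspace $E\subset A$. Indeed, Theorem \ref{main} fails for general subspaces \cite{PS,P2}. Let $\ex(E)$ be the infimum of the numbers $\kappa$ such that each finite dimensional subspace of $E$ admits an injective complete contraction into a matrix algebra whose inverse has cb-norm at most $\kappa$. The space $E$ is exact if $\ex(E)<\infty$. In this appendix we prove the version of \eqref{old} for such spaces, with the constant stated in \cite{P2}.

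The ingredients here are known. The use of finite quotients of free groups comes from Junge and Pisier \cite{JP}, after Wassermann \cite{W}. The estimate \eqref{free} is from Haagerup and Pisier \cite{HP}. The harmonic weights are the embezzlement states of van Dam and Hayden \cite{DH}, and we use them as in \cite{RV}.

\begin{apro}\label{exact}
Let $E\subset A$ be exact and let $u\colon E\to R[\theta]$ be a complete contraction. There are states $f,g$ on $A$ such that
\[
\forall a\in E\qquad \|ua\|\le c(\theta)\ex(E)\,f(a^*a)^{\frac{1-\theta}2}g(aa^*)^{\frac\theta2}.
\]
\end{apro}

\begin{alem}\label{seq}
Under the same assumptions, for all $b_1,\dots,b_m\in M_n(E)$ and all weights $s,t$,
\[
\Big(\sum_k|b_k|^2_{s,t}\Big)^{1/2}\le\ex(E)\,\rho,\quad\text{where}\quad
\rho=\Big\|\sum_kb_k^*b_k\Big\|^{1/2}+\Big\|\sum_kb_kb_k^*\Big\|^{1/2}.
\]
\end{alem}

\begin{proof}
Fix $\kappa>\ex(E)$ and $\rho'>\rho$. Apply the definition of exactness to the span of the entries of the $b_k$. We get matrices $\hat b_k\in M_N$ with $\|\sum\hat b_k^*\hat b_k\|^{1/2}+\|\sum\hat b_k\hat b_k^*\|^{1/2}\le\rho$ and
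\begin{equation}\label{ex}
\Big\|\sum y_k\otimes b_k\Big\|\le\kappa\Big\|\sum y_k\otimes\hat b_k\Big\|
\end{equation}
for all $d$ and all $y_k\in M_d$.

Let $\Gamma$ be the free group on $\gamma_1,\dots,\gamma_m$ and let $\lambda_k$ be left translation by $\gamma_k$ on $\ell_2(\Gamma)$. Let $P_k$ (resp.\ $P'_k$) project onto the span of the reduced words with first letter $\gamma_k$ (resp.\ $\gamma_k^{-1}$). These projections are mutually orthogonal, and $\lambda_k=P_k\lambda_k+\lambda_kP'_k$. Hence $Z=\sum\lambda_k\otimes\hat b_k$ satisfies
\begin{equation}\label{free}
\|Z\|\le\Big\|\sum\lambda_k^*P_k\lambda_k\otimes\hat b_k^*\hat b_k\Big\|^{1/2}
+\Big\|\sum\lambda_kP'_k\lambda_k^*\otimes\hat b_k\hat b_k^*\Big\|^{1/2}\le\rho .
\end{equation}

Let $h\ge1$ be an integer. Free groups are residually finite, so $\Gamma$ has a finite quotient, of order $d$ say, in which every non-trivial element of length at most $2h$ remains non-trivial. Let $w_k\in M_d$ be the image of $\gamma_k$ in the regular representation of this quotient, and put $Y=\sum w_k\otimes\hat b_k$. If $\tau$ is the vector state at the identity of $\Gamma$, expanding the powers shows that
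\[
d^{-1}\Tr\big((Y^*Y)^h\big)=(\tau\otimes\Tr)\big((Z^*Z)^h\big)\le N\rho^{2h}.
\]
So the spectral subspace of $(Y^*Y)^{1/2}$ for $(\rho',\infty)$ has dimension at most $dN(\rho/\rho')^{2h}$. A vector of $\CC^d\otimes\CC^N$ has $N$ components in $\CC^d$. This subspace is therefore contained in $V\otimes\CC^N$ for some $V\subset\CC^d$ with $\dim V\le dN^2(\rho/\rho')^{2h}$. Let $P$ project onto $V^\perp$ and put $y_k=w_kP$. Since $d^{-1}\Tr(w_l^*w_k)=\delta_{kl}$, we have
\[
\Big\|\sum y_k\otimes\hat b_k\Big\|=\|Y(P\otimes1)\|\le\rho',\qquad
\big|d^{-1}\Tr(y_l^*y_k)-\delta_{kl}\big|\le N^2(\rho/\rho')^{2h}.
\]
With $\sigma$ the uniform weight on $d$ points, \eqref{K} and \eqref{ex} give
\[
\sum_{k,l}d^{-1}\Tr(y_l^*y_k)\,\langle b_k,b_l\rangle_{s,t}
=\Big|\sum_k y_k\otimes b_k\Big|^2_{\sigma\otimes s,\,\sigma\otimes t}\le(\kappa\rho')^2 .
\]
Let $h\to\infty$, and then $\kappa\downarrow\ex(E)$ and $\rho'\downarrow\rho$.
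\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Take finitely many $a_k\in E$ and positive integers $\alpha_k,\beta_k$. For $1\le l\le n$ put
\[
b_{k,l}=e_{\lceil l/\beta_k\rceil,\lceil l/\alpha_k\rceil}\otimes a_k\in M_n(E),
\qquad s_l=t_l=\frac1{lH_n},\qquad H_n=\sum_{i=1}^n\frac1i .
\]
For fixed $k$, each column index occurs at most $\alpha_k$ times and each row index at most $\beta_k$ times. Thus
\[
\sum_{k,l} b_{k,l}^*b_{k,l}\le1\otimes\sum_k\alpha_ka_k^*a_k,\qquad
\sum_{k,l} b_{k,l}b_{k,l}^*\le1\otimes\sum_k\beta_ka_ka_k^* .
\]
Since $\lceil l/\beta_k\rceil^{-\theta}\lceil l/\alpha_k\rceil^{\theta-1}\sim\alpha_k^{1-\theta}\beta_k^\theta/l$ as $l\to\infty$, and $H_n\to\infty$, the sum $\sum_l|b_{k,l}|^2_{s,t}$ tends to $\alpha_k^{1-\theta}\beta_k^\theta\|ua_k\|^2$ as $n\to\infty$. Lemma \ref{seq} and Cauchy--Schwarz now give
\begin{equation}\label{fin}
\sum_k\alpha_k^{1-\theta}\beta_k^\theta\|ua_k\|^2
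\le\ex(E)^2\Big(\frac{\|\sum\alpha_ka_k^*a_k\|}{1-\theta}+\frac{\|\sum\beta_ka_ka_k^*\|}{\theta}\Big).
\end{equation}

Let $Q$ be the weak$^*$ compact convex set of pairs $(f,g)$ of positive functionals on $A$ of norm at most $1$. For $a\in E$ and positive integers $\alpha,\beta$, consider the continuous affine function on $Q$
\[
\Phi_{a,\alpha,\beta}(f,g)=\ex(E)^2\Big(\frac{\alpha f(a^*a)}{1-\theta}+\frac{\beta g(aa^*)}{\theta}\Big)-\alpha^{1-\theta}\beta^\theta\|ua\|^2 .
\]
Finite sums of these functions form a convex cone. By \eqref{fin}, it is disjoint from the open convex cone of everywhere negative continuous functions. The Hahn--Banach theorem yields a probability measure on $Q$ for which every $\Phi_{a,\alpha,\beta}$ has non-negative integral. At its barycenter $(f,g)$ we then have $\Phi_{a,\alpha,\beta}(f,g)\ge0$. By homogeneity and continuity this extends to all real $\alpha,\beta>0$. Optimizing as we did in \eqref{ab}, we find
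\begin{align*}
\|ua\|^2&\le c(\theta)\ex(E)^2\Big(\frac{f(a^*a)}{1-\theta}\Big)^{1-\theta}\Big(\frac{g(aa^*)}\theta\Big)^\theta\\
&=c(\theta)^2\ex(E)^2f(a^*a)^{1-\theta}g(aa^*)^\theta .
\end{align*}
It remains to replace $f$ and $g$ by states that dominate them.
\end{proof}

\begin{thebibliography}{HM2}

\bibitem[BF]{BF} T. Barton and Y. Friedman, Grothendieck's inequality for $JB^*$-triples and applications, \emph{J. London Math. Soc.} (2) 36 (1987), 513--523.

\bibitem[DH]{DH} W. van Dam and P. Hayden, Universal entanglement transformations without communication, \emph{Phys. Rev. A} 67 (2003), 060302.

\bibitem[H]{H} U. Haagerup, The Grothendieck inequality for bilinear forms on $C^*$-algebras, \emph{Adv. Math.} 56 (1985), 93--116.

\bibitem[HM1]{HM1} U. Haagerup and M. Musat, The Effros--Ruan conjecture for bilinear forms on $C^*$-algebras, \emph{Invent. Math.} 174 (2008), 139--163.

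\bibitem[HM2]{HM2} U. Haagerup and M. Musat, Factorization and dilation problems for completely positive maps on von Neumann algebras, \emph{Comm. Math. Phys.} 303 (2011), 555--594.

\bibitem[HP]{HP} U. Haagerup and G. Pisier, Bounded linear operators between $C^*$-algebras, \emph{Duke Math. J.} 71 (1993), 889--925.

\bibitem[Ha]{Ha} P. R. Halmos, Normal dilations and extensions of operators, \emph{Summa Brasil. Math.} 2 (1950), 125--134.

\bibitem[JP]{JP} M. Junge and G. Pisier, Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$, \emph{Geom. Funct. Anal.} 5 (1995), 329--363.

\bibitem[P1]{P1} G. Pisier, The operator Hilbert space $OH$, complex interpolation and tensor norms, \emph{Mem. Amer. Math. Soc.} 122 (1996), no. 585.

\bibitem[P2]{P2} G. Pisier, Completely bounded maps into certain Hilbertian operator spaces, \emph{Int. Math. Res. Not.} (2004); arXiv:math/0403220.

\bibitem[P3]{P3} G. Pisier, \emph{Introduction to Operator Space Theory}, Cambridge University Press, 2003.

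\bibitem[PS]{PS} G. Pisier and D. Shlyakhtenko, Grothendieck's theorem for operator spaces, \emph{Invent. Math.} 150 (2002), 185--217.

\bibitem[RV]{RV} O. Regev and T. Vidick, Elementary proofs of Grothendieck theorems for completely bounded norms, \emph{J. Operator Theory} 71 (2014), 491--506.

\bibitem[W]{W} S. Wassermann, On tensor products of certain group $C^*$-algebras, \emph{J. Funct. Anal.} 23 (1976), 239--254.

\bibitem[X]{X} Q. Xu, Operator space Grothendieck inequalities for noncommutative $L_p$-spaces, \emph{Duke Math. J.} 131 (2006), 525--574.

\end{thebibliography}

\end{document}
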